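# Ergodicity of Quantum Cellular Automata and the Query Complexity of the Local Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove ergodicity criteria for dissipative quantum cellular automata that involve neither the number of neighbours of a cell nor the sum of their influences. The oscillation norm of Richter and Werner is replaced by a commutator norm, which on Boolean functions is the adversary bound of quantum query complexity. If a dilation of the local rule contracts this norm, then on every lattice there is a unique invariant state, and its correlations decay exponentially. For a noisy Boolean rule $g$ of $k$ spins the condition is $\lambda\,\mathrm{ADV}^\pm(g)<1$. This strictly improves the Richter–Werner condition $\lambda k<1$ unless $g$ is a parity. For rules computed with an odd number $T$ of quantum queries it gives the exact threshold $\lambda T=1$. We also determine the order of the threshold for qubit rules that access $T$ of arbitrarily many neighbours. A second norm, built from polynomial degree, gives a criterion that requires no locality.

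## 1. Introduction

A quantum cellular automaton (QCA), in the sense of Richter and Werner [RW], is a lattice of cells that exchange subsystems with their neighbours and are then all transformed by the same channel, the local rule. The class contains the probabilistic cellular automata (PCA) of [LMS]. An automaton is ergodic if it has just one invariant state, and one would like to recognize this from the local rule. The main theorem of [RW] does so with an oscillation norm, which adds up the largest effects that changes at single sites can have on an observable. If the rule contracts this norm in a completely bounded sense, the automaton is ergodic however its cells are connected.

The later high-noise criteria known to us fall into two groups. The first again adds up influences. It includes contraction in the quantum Wasserstein distance [DMTL] and the conditions of [BDPP, RFA, BLMT]. Such conditions can also be imposed on blocks of cells, at the price of depending on the lattice; see [MS] and, for quantum Gibbs samplers, [RF]. The second group counts the number $k$ of inputs of the rule. Let each spin or qubit be kept with probability $\lambda$ and randomized otherwise. Percolation arguments then give loss of memory for $\lambda k<1$ [Raz, MST]. For classical gates $\lambda^2k<1$ suffices [ES], and a bound of the same order holds for unitary gates [KRUW].

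In this article both quantities are replaced by the quantum query complexity of the rule. The main result is Theorem 12. For classical automata it improves the bound of [RW, LMS] for every noisy Boolean rule other than a parity, and it is sharp for rules with a given odd number of queries. It proves ergodicity for all $\lambda<1/2$ in a family of automata for which the conditions of [RW] and [ES] both require $\lambda=O(k^{-1/2})$. For qubit rules that access $T$ inputs, it gives thresholds of order $1/T$ if the addresses may be superposed, and of order $1/\sqrt T$ if they are measured. Both orders are optimal, and $k$ plays no role.

The main tool is a seminorm defined by commutators, in the manner of [Con]. On abelian algebras it is a form of the adversary bound of [HLS, Rei], and its chain rule is the composition property of that bound [LMRSS, Bel]. We apply it to a dilation of the dynamics. Dilations were used to prove convergence of quantum Markov chains in [KM, KS]. Our second tool adapts the polynomial method of [BBCMW]. To our knowledge, neither method of query complexity has been used for ergodicity before.

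The new criterion does not contain that of [RW] for every rule. Example 17 shows that this is unavoidable: no criterion given by a submultiplicative constant can contain both.

Section 2 recalls the setting. Section 3 introduces the adversary norm and evaluates it on functions of classical spins. Section 4 contains the contraction estimates, for this norm in 4.1 and for the degree norm in 4.2. The ergodicity criteria are proved in 5.1, applied to classical automata in 5.2 and to qubit automata in 5.3, and used to bound correlations in 5.4. The Appendix identifies our norm with the adversary bound.

## 2. Quantum cellular automata and dilations

All algebras are unital C\*-algebras, homomorphisms and representations preserve adjoints and units, and tensor products are minimal. A *transition operator* is a completely positive unital map acting on observables.

**1 Definition** [RW]. *A QCA consists of a countable set $\mathcal L$ of cells, a set $S$ of $k$ subcell types with algebras $\mathcal B^s$, injective propagation maps $d(s;\cdot):\mathcal L\to\mathcal L$, and a transition operator $P_1$ on $\mathcal A^1=\bigotimes_s\mathcal B^s$. Its transition operator on $\mathcal A^{\mathcal L}=\bigotimes_{x,s}\mathcal B^{x,s}$ is*

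$$P=D\circ\bigotimes_{x\in\mathcal L}P_1,\tag{2.1}$$

*where the homomorphism $D$ moves $\mathcal B^{x,s}$ to $\mathcal B^{d(s;x),s}$.*

Every transition operator of an algebra into itself has an invariant state, by weak\* compactness. The issue is uniqueness.

In [RW] one chooses on each subcell suitable operators $\delta_\alpha$ that annihilate the identity, and sets $|\!|\!|A|\!|\!|=\sum_{s,\alpha}\|\delta^{(s)}_\alpha A\|$. The best constant in $|\!|\!|P_1A|\!|\!|\le\epsilon\,|\!|\!|A|\!|\!|$, for matrix-valued $A$, is denoted by $|\!|\!|P_1|\!|\!|_{\rm cb}$. Theorem 19 of [RW] states that $|\!|\!|P_1|\!|\!|_{\rm cb}<1$ implies ergodicity.

In the applications a subcell is either a *spin*, generated by one variable $\sigma=\pm1$, or a *qubit*, generated by the Pauli matrices $\sigma^1,\sigma^2,\sigma^3$. We write $N_t$ for the tensor product of the unital one-site maps that multiply these generators by $t$. For $0\le\lambda\le1$, $N_\lambda$ is the noise described in the Introduction.

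**2 Definition.** *A **dilation** of a transition operator $P:\mathcal A'\to\mathcal A$ consists of an algebra $\mathcal N$, a state $\mu$ on $\mathcal N$, and a homomorphism $\pi:\mathcal A'\to\mathcal A\otimes\mathcal N$ with $P=(\mathrm{id}\otimes\mu)\circ\pi$.*

We call $\mathcal N$ the environment. For a PCA, an abelian environment supplies the random numbers used in an update. We will use non-abelian environments even in that case.

## 3. The adversary norm on C\*-algebras

### 3.1. Definition and basic properties

From now on each system algebra $\mathcal A$ comes with a generating set $\mathcal X$ of self-adjoint elements of norm at most $1$. For spins and qubits we take the generators above. For a tensor product we take the union of the generating sets of the factors. Environments need no generators.

**3 Definition.** *A **probe** of $\mathcal A$ is a representation $\theta$ of $\mathcal A$ together with a bounded operator $H$ on its Hilbert space such that $\|[H,\theta(X)]\|\le1$ for all $X\in\mathcal X$. For $B\in\mathcal A\otimes\mathcal N$, with $\mathcal N$ faithfully represented, write*

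$$[H,B]=[H\otimes1,(\theta\otimes\mathrm{id})(B)].$$

*The **adversary norm** of $B$ is*

$$\mathrm{Adv}(B)=\sup_{\rm probes}\|[H,B]\|\in[0,\infty].\tag{3.1}$$

The value does not depend on the representation of $\mathcal N$. The same formula applies to rectangular matrices with entries in $\mathcal A$.

**4 Lemma.**

1. *$\mathrm{Adv}$ is a seminorm, possibly infinite, which vanishes on $1\otimes\mathcal N$ and is at most $1$ on $\mathcal X$. It satisfies $\mathrm{Adv}(B^*)=\mathrm{Adv}(B)$ and $\mathrm{Adv}(BC)\le\mathrm{Adv}(B)\|C\|+\|B\|\,\mathrm{Adv}(C)$.*
2. *If the $E_j$ are finitely many orthogonal projections in a further factor of the environment, then $\mathrm{Adv}(\sum_jB_j\otimes E_j)\le\max_j\mathrm{Adv}(B_j)$.*
3. *$\mathrm{Adv}((\mathrm{id}\otimes\mu)B)\le\mathrm{Adv}(B)$ for every state $\mu$ on $\mathcal N$.*
4. *For every state $\omega$ on $\mathcal A$,*

$$\|B-1\otimes(\omega\otimes\mathrm{id})(B)\|\le2\,\mathrm{Adv}(B).\tag{3.2}$$

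**Proof:** Part (1) follows from the Leibniz rule and the fact that $H^*$ is a probe whenever $H$ is. In (2) the commutator is the direct sum of the operators $[H,B_j]\otimes E_j$. In (3), the map $\mathrm{id}\otimes\mu$ is a contraction and commutes with $[H,\cdot\,]$.

For (4), represent $\mathcal A$ faithfully on $\mathcal H$, let $\theta(A)=A\otimes1$ on $\mathcal H\otimes\mathcal H$, and let $F$ exchange the two factors. Then $F/2$ is a probe. In $\mathcal A\otimes\mathcal A\otimes\mathcal N$, with subscripts indicating tensor factors, we therefore have

$$\|B_{13}-B_{23}\|=\|[F,B]\|\le2\,\mathrm{Adv}(B).$$

Now apply $\omega$ to the second factor. ∎

By (1), $\mathrm{Adv}$ is finite on the polynomials in $\mathcal X$, which are dense in $\mathcal A$. The constant in (3.2) does not depend on the size of the system. This is what allows us to work on infinite lattices.

### 3.2. Functions of classical spins

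Let $g:\{\pm1\}^S\to\{\pm1\}$ be a Boolean function. Let $\Delta_s$ be the matrix, indexed by configurations, whose entry is $1$ if $\omega_s\neq\omega'_s$ and $0$ otherwise. The general adversary bound [HLS] is

$$\mathrm{ADV}^\pm(g)=\max\bigl\{\|\Gamma\|:\ \|\Gamma\circ\Delta_s\|\le1\text{ for all }s\bigr\}.\tag{3.3}$$

Here $\circ$ is the entrywise product, and $\Gamma$ runs over the real symmetric matrices with $\Gamma_{\omega\omega'}=0$ whenever $g(\omega)=g(\omega')$. This is a semidefinite program, whose value equals the bounded-error quantum query complexity of $g$ up to a constant factor [Rei].

**5 Proposition.** *For Boolean $g$, $\mathrm{Adv}(g)=\mathrm{ADV}^\pm(g)$. This number is at most the depth of any decision tree for $g$. It is strictly less than $k$ unless $g=\pm\prod_s\sigma_s$.*

The proof is in the Appendix. Transition probabilities need not be Boolean, so we also want real-valued examples.

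**6 Example.** Let $\mathcal K$ be a finite-dimensional Hilbert space containing an address register as a tensor factor. A *query* is an operator $O=\sum_jX_j\otimes|j\rangle\langle j|$, where each $X_j$ is one of the spins or the identity. We call $g$ a *$T$-query function* if

$$g=\mathrm{Re}\,\langle\xi,W\xi\rangle,\qquad W=W_TO_T\cdots W_1O_1W_0,$$

with queries $O_t$, unitaries $W_t$ on $\mathcal K$, and a unit vector $\xi\in\mathcal K$. By Lemma 4, $\mathrm{Adv}(W)\le T$. Hence

$$G=W\otimes|0\rangle\langle1|+W^*\otimes|1\rangle\langle0|\tag{3.4}$$

is a self-adjoint unitary with $\mathrm{Adv}(G)\le T$. Its expectation in the vector $\xi\otimes(|0\rangle+|1\rangle)/\sqrt2$ is $g$.

Amplitude amplification provides a special case. Take $O=\sum_s\sigma_s\otimes|s\rangle\langle s|$, let $\xi$ be the uniform superposition, and put $R=2|\xi\rangle\langle\xi|-1$. For a fixed configuration, $OR$ rotates the plane spanned by $\xi$ and $O\xi$ through the angle $\arccos\bar\sigma$, where $\bar\sigma=k^{-1}\sum_s\sigma_s$. Thus $\langle\xi,(OR)^T\xi\rangle=C_T(\bar\sigma)$, with $C_T$ the Chebyshev polynomial. So $\pm C_T(\bar\sigma)$ is a $T$-query function for every $k$. △

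## 4. Contractivity of transition operators

### 4.1. Adversary norm estimate

The contraction constant is tested on generators only.

**7 Definition.** *For a homomorphism $\pi:\mathcal A'\to\mathcal A\otimes\mathcal N$, put $\kappa(\pi)=\sup_{X\in\mathcal X'}\mathrm{Adv}(\pi(X))$. The **adversary constant** $\kappa(P)$ of a transition operator $P$ is the infimum of $\kappa(\pi)$ over its dilations.*

In the next two statements, all quantities on the right hand sides are assumed finite.

**8 Lemma.** *For $B\in\mathcal A'\otimes\mathcal N'$ we have $\mathrm{Adv}((\pi\otimes\mathrm{id})B)\le\kappa(\pi)\,\mathrm{Adv}(B)$.*

**Proof:** Let $(\theta,H)$ be a probe of $\mathcal A$, and let $\epsilon>\kappa(\pi)$. By the definition of $\kappa(\pi)$, the representation $(\theta\otimes\mathrm{id})\circ\pi$ and the operator $\epsilon^{-1}H\otimes1$ form a probe of $\mathcal A'$. Evaluating this probe on $B$ gives

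$$\|[H,(\pi\otimes\mathrm{id})B]\|\le\epsilon\,\mathrm{Adv}(B).\qquad∎$$

**9 Proposition.** *For transition operators,*

1. *$\mathrm{Adv}(PA)\le\kappa(P)\,\mathrm{Adv}(A)$;*
2. *$\kappa(PP')\le\kappa(P)\,\kappa(P')$;*
3. *$\kappa(\bigotimes_xP_x)\le\sup_x\kappa(P_x)$, for finite or infinite tensor products.*

**Proof:** For (1), combine Lemma 8 with Lemma 4(3). If $\pi$ and $\pi'$ dilate $P$ and $P'$, then $(\pi\otimes\mathrm{id})\circ\pi'$ dilates $PP'$, so (2) follows from Lemma 8.

For (3), choose dilations $\pi_x$ with $\kappa(\pi_x)\le\epsilon$, where $\epsilon$ exceeds the supremum. Their tensor product dilates $\bigotimes_xP_x$. Each generator $X$ belongs to a single factor $x$, and every probe of the product restricts to a probe of that factor. Hence $\mathrm{Adv}(\pi_x(X))\le\epsilon$ holds in the product as well. ∎

It is sometimes easier to estimate a Stinespring isometry than a homomorphism. This loses only a constant factor.

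**10 Lemma.** *Let $\vartheta$ be a representation of $\mathcal A'$ on a finite-dimensional space $\mathcal K$. Let $V\in\mathcal A\otimes\mathcal K$ be a column with $V^*V=1$, and put $P(A)=V^*(1\otimes\vartheta(A))V$. Then $\kappa(P)\le2\sqrt2\,\mathrm{Adv}(V)$.*

**Proof:** Fix a unit vector $\xi\in\mathcal K$. Over $\mathcal K\oplus\mathcal K$ define

$$V_0=(1\otimes\xi)\oplus0,\qquad V_1=0\oplus V,\qquad W=(V_0-V_1)/\sqrt2 .$$

Then $W$ is an isometry with $\mathrm{Adv}(W)=\mathrm{Adv}(V)/\sqrt2$. Put $E=WW^*$. The reflection $U=1-2E$ satisfies $UV_0=V_1$. Therefore

$$\pi(A)=U\bigl(1\otimes(\vartheta\oplus\vartheta)(A)\bigr)U$$

dilates $P$, with the environment in the vector state $\xi\oplus0$.

For any probe, $(1-E)HE=(1-E)[H,W]W^*$ has norm at most $\mathrm{Adv}(W)$. Using $H^*$, the same bound holds for $EH(1-E)$. These are the two off-diagonal corners that make up $[H,E]$, so $\mathrm{Adv}(E)\le\mathrm{Adv}(W)$. The Leibniz rule gives $\kappa(\pi)\le2\,\mathrm{Adv}(U)\le4\,\mathrm{Adv}(W)$. ∎

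### 4.2. Estimate in the degree norm

For a countable system of spins or qubits there is a second norm, which needs no dilation. Let $\mathcal P_m$ be the closed span of the products of at most $m$ generators. Define

$$\mathrm{Deg}(A)=\inf\Bigl\{\sum_lm_l\|A_l\|:\ A=c1+\sum_lA_l,\ \ A_l\in\mathcal P_{m_l},\ m_l\ge1\Bigr\},\tag{4.1}$$

where the series may be infinite. This is finite on local observables, and $\|A-\omega(A)1\|\le2\,\mathrm{Deg}(A)$ for every state $\omega$.

We use V. A. Markov's coefficient inequality [Riv]. If a real polynomial of degree at most $m$ is bounded by $1$ on $[-1,1]$, then its coefficient of $t^j$ has modulus at most $m^j/j!$.

**11 Lemma.** *$\mathrm{Deg}(N_\lambda A)\le6\lambda\,\mathrm{Deg}(A)$ for $0\le\lambda\le1$.*

**Proof:** By (4.1) it suffices to show $\mathrm{Deg}(N_\lambda A)\le6x$ for $A\in\mathcal P_m$ with $\|A\|\le1$, where $x=\lambda m$.

The map $N_{-1}$ is an anti-automorphism of the whole algebra, hence an isometry. Since $N_{-t}=N_{-1}N_t$, we have $\|N_tA\|\le1$ for $-1\le t\le1$. For local $A$ write $N_tA=\sum_{j\le m}t^jA_j$, with $A_j\in\mathcal P_j$. Apply Markov's inequality to $\mathrm{Re}\,\varphi(N_tA)$ for each functional $\varphi$ of norm one. This gives $\|A_j\|\le m^j/j!$. The expansion and this bound extend by continuity to all of $\mathcal P_m$.

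If $x\le1$, the expansion gives directly

$$\mathrm{Deg}(N_\lambda A)\le\sum_jj\,x^j/j!=xe^x\le6x .$$

If $x>1$, put $J=\lceil3x\rceil\le4x$. The terms with $j>J$ contribute to (4.1) at most

$$r=\sum_{j>J}j\,\frac{x^j}{j!}=x\sum_{i\ge J}\frac{x^i}{i!}\le x\,3^{-3x}e^{3x}\le x .$$

Their sum has norm at most $r/J$. The remaining terms thus add up to an element of $\mathcal P_J$ of norm at most $1+r/J$. Altogether $\mathrm{Deg}(N_\lambda A)\le J+2r\le6x$. ∎

## 5. Applications to cellular automata

### 5.1. Ergodicity

A dilation $(\mathcal N,\mu,\pi)$ of $P_1$ gives a dilation $\Pi=(D\otimes\mathrm{id})\circ\bigotimes_x\pi$ of $P$. We iterate it with a fresh environment at each step:

$$\Pi_0=\mathrm{id},\qquad\Pi_{n+1}=(\Pi\otimes\mathrm{id})\circ\Pi_n .$$

Each $\Pi_n$ maps $\mathcal A^{\mathcal L}$ into $\mathcal A^{\mathcal L}\otimes\mathcal N^\infty$, where $\mathcal N^\infty$ has one factor $\mathcal N$ for each cell and time step. With $\mu^\infty$ the product state, $P^n=(\mathrm{id}\otimes\mu^\infty)\circ\Pi_n$.

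**12 Theorem.** *Suppose that $\kappa(P_1)<1$. Then, for every lattice and all propagation maps, the QCA has a unique invariant state $\rho$. Moreover:*

1. *$P^nA\to\rho(A)1$ in norm for all $A$, and if $\mathrm{Adv}(A)<\infty$ then*

$$\|P^nA-\rho(A)1\|\le2\,\kappa(P_1)^n\,\mathrm{Adv}(A).\tag{5.1}$$

2. *For every dilation of $P_1$ with $\kappa(\pi)<1$ there is a homomorphism $\Pi_\infty:\mathcal A^{\mathcal L}\to\mathcal N^\infty$ such that $\Pi_nA\to1\otimes\Pi_\infty A$ in norm for all $A$, and $\rho=\mu^\infty\circ\Pi_\infty$.*

**Proof:** The map $D$ takes generators to generators, so $\kappa(D)\le1$. By (2.1) and Proposition 9, $\kappa(P)\le\kappa(P_1)$. Let $\rho$ be any invariant state. Applying (3.2) with $B=P^nA$ and $\omega=\rho$ gives (5.1). The observables of finite adversary norm are dense and $P$ is a contraction, so $P^nA\to\rho(A)1$ for all $A$. In particular, $\rho$ is unique.

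For (2), put $\epsilon=\kappa(\pi)$. The proof of Proposition 9 shows that $\kappa(\Pi)\le\epsilon$. Let $\mathrm{Adv}(A)<\infty$ and set $B_n=1\otimes(\rho\otimes\mathrm{id})(\Pi_nA)$. Lemma 8 and (3.2) give

$$\|\Pi_nA-B_n\|\le2\epsilon^n\,\mathrm{Adv}(A).$$

For $m\ge n$, the element $\Pi_mA$ is obtained from $\Pi_nA$ by a homomorphism that fixes $B_n$. Hence $\|\Pi_mA-B_n\|$ obeys the same bound. The sequence $\Pi_nA$ is therefore Cauchy, with limit in $1\otimes\mathcal N^\infty$. By density this holds for all $A$. A pointwise norm limit of homomorphisms is a homomorphism, and applying $\mathrm{id}\otimes\mu^\infty$ identifies $\rho$. ∎

Part (2) is a version, in the C\*-norm, of the asymptotic completeness of [KM]. It says that the invariant state is an exact homomorphic image of a product state. It also explains the need for non-abelian environments: two commuting $\pm1$-valued variables at norm distance less than $2$ are equal.

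The degree norm gives a criterion that does not use the cell structure.

**13 Theorem.** *Let $Q$ be any transition operator of a countable system of spins or qubits. Suppose that $\mathrm{Deg}(QA)\le dm\|A\|$ for all $m\ge1$ and $A\in\mathcal P_m$; this holds in particular if $Q\mathcal P_m\subset\mathcal P_{dm}$. Let $P$ be $QN_\lambda$ or $N_\lambda Q$. If $6\lambda d<1$, then $P$ has a unique invariant state $\rho$, and*

$$\|P^nA-\rho(A)1\|\le2\,(6\lambda d)^n\,\mathrm{Deg}(A).$$

**Proof:** By (4.1), $\mathrm{Deg}(QA)\le d\,\mathrm{Deg}(A)$. Lemma 11 then gives $\mathrm{Deg}(PA)\le6\lambda d\,\mathrm{Deg}(A)$. Conclude as in the first part of the previous proof. ∎

Here a site may depend on infinitely many others, with influences that are not summable, and no matrix-valued observables have to be tested.

### 5.2. The classical case

Let $g:\{\pm1\}^S\to[-1,1]$. We consider the PCA in which the new spin at $x$ has mean $\lambda g$, with $g$ evaluated on the old spins at the sites $d(s;x)$. As in [RW, Section 5.2], this becomes a QCA by storing $k$ copies of the spin in each cell. The local rule is

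$$P_1f=\tfrac12(1+\lambda g)\,f(+,\dots,+)+\tfrac12(1-\lambda g)\,f(-,\dots,-).\tag{5.2}$$

After one step the copies agree, so the two descriptions have the same invariant states.

To test sharpness we use the *tree*, where $\mathcal L$ is the set of finite words over $S$ and $d(s;x)=xs$.

**14 Lemma.** *Let $T$ be odd. On the tree, the automaton (5.2) is not ergodic in the following cases:*

1. *$\lambda T>1$, $k$ is sufficiently large, and $g=\pm C_T(\bar\sigma)$, with the sign chosen so that the polynomial has positive slope at $0$;*
2. *$\lambda^2T>3$, and $g$ is the majority of $T$ of the spins.*

**Proof:** On the tree, independent spins with mean $u$ evolve into independent spins with mean $\phi(u)=\lambda\,\mathbb E_u[g]$. In both cases $g$ is odd, so $\phi(0)=0$. Also $\phi(1)\le1$. If $\phi(u)>u$ for some $u\in(0,1)$, then $\phi$ has a second fixed point, and there is a second invariant state.

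In case (1) the polynomial $\pm\lambda C_T$ has slope $\lambda T>1$ at $0$, so it exceeds $u$ at some $u\in(0,1)$. By the law of large numbers, $\phi(u)$ tends to this value as $k\to\infty$.

In case (2), $\phi'(0)=\lambda\,\mathbb E_0|Z|$, where $Z$ is the sum of the $T$ spins. Since $\mathbb E_0Z^2=T$ and $\mathbb E_0Z^4\le3T^2$, Hölder's inequality gives $\mathbb E_0|Z|\ge\sqrt{T/3}$. Thus $\phi'(0)>1$. ∎

Recall that the approximate degree $\widetilde{\deg}(g)$ of a Boolean function is the least degree of a polynomial that is uniformly within $1/3$ of it.

**15 Theorem.** *The automaton (5.2) is ergodic on every lattice in each of the following cases:*

1. *$g$ is Boolean and $\lambda\,\mathrm{ADV}^\pm(g)<1$;*
2. *$g$ is a $T$-query function and $\lambda T<1$;*
3. *$g$ is Boolean and $\lambda\,\widetilde{\deg}(g)<c$, where $c>0$ is a universal constant.*

*For odd $T$, assertion (2) fails whenever $\lambda T>1$.*

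**Proof:** Suppose that $G\in\mathcal A^1\otimes\mathcal N$ is a self-adjoint unitary with $(\mathrm{id}\otimes\mu)G=g$. Add to the environment a qubit with Pauli matrices $\tau^a$, in the state $\tau^3=1$, and put

$$\hat\sigma=\lambda\,G\otimes\tau^3+\sqrt{1-\lambda^2}\;1\otimes\tau^1 .$$

Because $\tau^1$ and $\tau^3$ anticommute, $\hat\sigma$ is a self-adjoint unitary. Its expectation in the environment is $\lambda g$. Hence $\pi(f)=f(\hat\sigma,\dots,\hat\sigma)$ dilates $P_1$. The second term of $\hat\sigma$ commutes with every probe, so

$$\kappa(P_1)\le\lambda\,\mathrm{Adv}(G).$$

For (1), take $G=g$ and use Proposition 5. For (2), take $G$ from (3.4). In both cases Theorem 12 applies. The last assertion is Lemma 14(1), together with Example 6.

For (3) we use the following theorem of Sherstov [She]. There is a universal $C$ such that, for every real polynomial $f$ of degree $m\ge1$ with $|f|\le1$ on $\{\pm1\}^n$ and every $l\ge1$, some polynomial $f_l$ of degree at most $C(m+l)$ satisfies

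$$|f_l(\omega+\varepsilon)-f(\omega)|\le2^{-l}\qquad\text{for all }\omega\in\{\pm1\}^n,\ \varepsilon\in[-\tfrac13,\tfrac13]^n .$$

With one spin per site, the PCA is $QN_\lambda$, where $Q$ substitutes for each spin the value of $g$ on its neighbours. We may assume $\tilde d=\widetilde{\deg}(g)\ge1$. Substitute the approximating polynomial of $g$ into $f_l$. This gives a polynomial $p_l$ of degree at most $C\tilde d(m+l)$ with $\|p_l-Qf\|\le2^{-l}$. The series $Qf=p_1+\sum_l(p_{l+1}-p_l)$ shows that $\mathrm{Deg}(Qf)\le C'\tilde d\,m$, with $C'$ universal. Splitting into real and imaginary parts, and writing elements of $\mathcal P_m$ as absolutely convergent series of local ones, we obtain the hypothesis of Theorem 13 with $d=O(\tilde d)$. ∎

Apart from its constant, (3) contains (1), because $\widetilde{\deg}(g)=O(\mathrm{ADV}^\pm(g))$ [BBCMW, Rei]. The gap can be polynomial [Amb]. Lemma 14(1) also shows that the constant $6$ in Theorem 13 cannot be lowered below $1$.

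We now compare with [RW], allowing every choice of oscillation norm. Let $c_s(f)$ be half the largest change of $f$ under a flip of spin $s$. Writing $f=a+b\sigma_s$, with $a,b$ independent of that spin, we find $\sum_\alpha\|\delta^{(s)}_\alpha f\|=w_s\,c_s(f)$, where $w_s=|\!|\!|\sigma_s|\!|\!|>0$. Testing (5.2) on a spin with the smallest weight $w_s$ gives

$$|\!|\!|P_1|\!|\!|_{\rm cb}\ \ge\ \lambda\sum_sc_s(g).\tag{5.3}$$

For a Boolean function that depends on all $k$ spins, the right hand side is $\lambda k$. By Proposition 5, Theorem 15(1) is then at least as strong as the criterion of [RW], and strictly stronger unless $g$ is a parity. For example, read-once AND/OR formulas have $\mathrm{ADV}^\pm=\sqrt k$ [Rei]. For majority rules, on the other hand, the bound $\lambda^2k<1$ of [ES] remains better than 15(1).

For the Chebyshev rule and large $k$, the right hand side of (5.3) is asymptotically at least $\lambda C_T'(1)=\lambda T^2$. Oscillation norms thus miss the true threshold by a factor $T$. The gain can be unbounded even for $T=2$.

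**16 Example.** Let $k=2n$ with $n$ a power of $2$, and let $F$ be the orthogonal Hadamard matrix, with entries $\pm n^{-1/2}$. Consider the "forrelation" of [AA],

$$g=\frac1n\sum_{i,j=1}^nF_{ij}\,\sigma_i\sigma_{n+j}=\langle\xi,O_1FO_2\,\xi\rangle .$$

Here $\xi$ is the uniform superposition, and $O_1,O_2$ query the two halves of the spins. This is a $2$-query function, so the automaton is ergodic on every lattice for all $\lambda<1/2$.

However, $c_s(g)=n^{-1/2}$ for every $s$. By (5.3), the criterion of [RW] needs $\lambda<(2k)^{-1/2}$. The condition of [ES] needs $\lambda<k^{-1/2}$. Nor can the rule be sampled by inspecting a few neighbours, since estimating $g$ classically takes $\Omega(\sqrt k/\log k)$ queries [AA]. △

The next example shows why the two criteria cannot be merged into one constant.

**17 Example.** Let a cell consist of $n=2^\ell$ data spins and $\ell$ address spins, and put $m=2^{\lfloor\ell/2\rfloor}+1$. The rule $P_1'$ draws an address $j$ uniformly and writes it into the address spins. It sets data spin $j$ to the majority of the first $m$ inputs, and all other data spins to $+1$.

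Let $\delta_i$ be half the difference under a flip of spin $i$. For matrix-valued $A$ and $i\le m$ we have $\|\delta_iP_1'A\|\le n^{-1}\sum_j\|\delta_jA\|$, and the other inputs have no effect. Hence $|\!|\!|P_1'|\!|\!|_{\rm cb}\le m/n$.

Let $P_1''$ be the rule (5.2) with $\lambda=\ell^{-2}$ and $g$ the addressed data spin. This $g$ has a decision tree of depth $\ell+1$, so $\kappa(P_1'')\le(\ell+1)/\ell^2$.

Both bounds tend to $0$ as $\ell\to\infty$. Yet $P_1'P_1''$ is the noisy majority rule, and by Lemma 14(2) it is not ergodic on the tree for large $\ell$. So no submultiplicative constant that implies ergodicity when it is below $1$ can be dominated by both $\kappa$ and $|\!|\!|\cdot|\!|\!|_{\rm cb}$. In particular, neither criterion implies the other. △

### 5.3. Qubit automata

Let all subcells be qubits and let $P_1=N_\lambda Q_1$, so that the inputs are depolarized before a channel $Q_1$ acts. We think of $Q_1$ as carried out with a finite-dimensional workspace, in which operations are free.

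We say that $Q_1$ makes *$T$ coherent accesses* if it has a dilation $A\mapsto U^*\iota(A)U$ of the following form. The embedding $\iota$ identifies the outputs with distinct qubits of the cell or the workspace. The unitary $U$ is a product of workspace unitaries and $T$ operators $\sum_su_s\otimes|s\rangle\langle s|$. Here $|s\rangle$ refers to an address register, and $u_s$ is a unitary on input $s$ and the rest of the workspace.

We say that $Q_1$ makes *$T$ measured accesses* if it moves at most $T$ input qubits into the workspace, one at a time, and finally returns $k$ workspace qubits. Each address may depend on earlier measurements in the workspace.

**18 Theorem.** *For every $k$ and every lattice, the QCA with rule $N_\lambda Q_1$ is ergodic if*

1. *$Q_1$ makes $T$ coherent accesses and $\sqrt6\,\lambda(3T+1)<1$, or*
2. *$Q_1$ makes $T$ measured accesses and $\lambda^2T\le1/10$.*

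**Proof:** We realize the noise by the asymmetric cloning isometry of [Cer]. Let $\Omega_0$ be a maximally entangled vector of two environment qubits, let $\tau^c$ be the Pauli matrices of the first of them, and put $\Omega_c=\tau^c\Omega_0$. These four vectors are orthonormal. For $0\le\varphi\le\pi/3$ and $a=\sin\varphi$, define

$$v=\cos\varphi\;1\otimes\Omega_0+\frac a{\sqrt3}\sum_{c=1}^3\sigma^c\otimes\Omega_c .$$

Then $v^*v=1$. Using $\langle\Omega_b,\tau^c\Omega_e\rangle=i\varepsilon_{bce}$ for $b,c,e\ge1$, one finds $v^*\tau^cv=\lambda\sigma^c$ with

$$\lambda=\frac{2a}{\sqrt3}\Bigl(\cos\varphi+\frac{\sin\varphi}{\sqrt3}\Bigr).$$

Every $\lambda\in[0,1]$ occurs. The bracket is at least $1$, so $a\le\sqrt3\lambda/2$. For any probe,

$$[H,v]=\frac a{\sqrt3}\sum_c[H,\sigma^c]\otimes\Omega_c,\qquad v^*[H,v]=\frac{a^2}3\sum_c\sigma^c[H,\sigma^c],$$

and therefore

$$\|[H,v]\|\le a,\qquad\|v^*[H,v]\|\le a^2.\tag{5.4}$$

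(1) By Lemma 10 and Proposition 9(3), $\kappa(N_\lambda)\le2\sqrt2\,a\le\sqrt6\,\lambda$. For a probe $H$, the average $\frac14(H+\sum_c\sigma_s^cH\sigma_s^c)$ commutes with qubit $s$ and lies within $3/4$ of $H$. Hence $\mathrm{Adv}(u_s)\le3/2$. Lemma 4 gives $\mathrm{Adv}(U)\le3T/2$, and then $\kappa(Q_1)\le3T+1$. Now apply Proposition 9(2) and Theorem 12.

(2) Purify the workspace operations, and keep each address in a register of its own that is not changed afterwards. Different address sequences then do not interfere. An input that is never fetched is discarded, and the noise on any other input may be postponed until it is fetched. So $P_1$ has the form of Lemma 10 with $V=Y_T$, where $Y_0=1\otimes\xi$ and

$$Y_t=W_tV_tY_{t-1},\qquad V_t=\sum_sv_s\otimes|s\rangle\langle s| .$$

The $W_t$ are workspace isometries. The isometry $v_s$ is $v$ applied to input $s$, and the first of its two new qubits is the one delivered to the workspace. An idle step is an extra address with $v_s=1\otimes\Omega_0$. Being a direct sum, $V_t$ obeys the bounds (5.4).

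Fix a probe and put $e_t=\|[H,Y_t]\|$, so that $e_0=0$. We have

$$[H,Y_t]=W_t\bigl(V_t[H,Y_{t-1}]+[H,V_t]Y_{t-1}\bigr).$$

Multiplying this by its adjoint on the left and using (5.4) gives

$$e_t^2\le e_{t-1}^2+2a^2e_{t-1}+a^2 .$$

A recursion of this kind is used in noisy quantum metrology [KGAD]. It implies $e_t\le a\sqrt t+a^2t$ by induction: inserting this bound for $e_t$ gives

$$e_{t+1}^2\le a^2(t+1)+2a^3\sqrt t\,(t+1)+a^4(t^2+2t)\le\bigl(a\sqrt{t+1}+a^2(t+1)\bigr)^2 .$$

If $\lambda^2T\le1/10$, then $a^2T\le0.075$ and $a\sqrt T<0.274$. By Lemma 10, $\kappa(P_1)\le2\sqrt2\cdot0.349<1$. ∎

Both orders are optimal. The Chebyshev rule can be run on the observables $\sigma_s^3$ with $T$ coherent accesses, by measuring (3.4) and copying the result to all outputs. The majority rule takes $T$ measured accesses. On the tree, the mean $u$ of the depolarized inputs evolves by the map $\phi$ of Lemma 14. For odd $T$, ergodicity therefore fails for $\lambda T>1$ and $\lambda^2T>3$, respectively.

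For $T=k$, part (2) has the order of the bounds in [ES, KRUW], with a worse constant. Its point is that $k$ may be arbitrarily large compared with $T$. The rule of Example 16, run on qubits, makes two coherent accesses and is ergodic for $\lambda\le1/18$. The argument for (5.3), applied to the observables $\sigma^3_s$, gives $|\!|\!|P_1|\!|\!|_{\rm cb}\ge\lambda^2\sqrt{2k}$ for every oscillation norm.

### 5.4. Decay of correlations in the invariant state

For $\Lambda\subset\mathcal L$ put $d_S(\Lambda)=\{d(s;x):s\in S,\ x\in\Lambda\}$.

**19 Proposition.** *Let $\kappa(P_1)<1$, and let $A_1,A_2$ have finite adversary norm and be localized in $\Lambda_1,\Lambda_2$. If $d_S^n(\Lambda_1)\cap d_S^n(\Lambda_2)=\emptyset$ for $0\le n\le c$, then*

$$|\rho(A_1A_2)-\rho(A_1)\rho(A_2)|\le4\,\kappa(P_1)^{2c}\,\mathrm{Adv}(A_1)\,\mathrm{Adv}(A_2).$$

**Proof:** By (2.1), $P^nA_i$ is localized in $d_S^n(\Lambda_i)$, and $P$ is multiplicative on observables localized in disjoint sets of cells. Hence $P^c(A_1A_2)=P^c(A_1)P^c(A_2)$. By invariance of $\rho$,

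$$\rho(A_1A_2)-\rho(A_1)\rho(A_2)=\rho\Bigl(\bigl(P^cA_1-\rho(A_1)1\bigr)\bigl(P^cA_2-\rho(A_2)1\bigr)\Bigr).$$

Apply (5.1) to each factor. ∎

The corresponding estimate in [RW, Proposition 21] has the exponent $c$. The argument above doubles the exponent in that setting too.

## Appendix: The adversary bound

**Proof of Proposition 5:** Let $\Gamma$ be feasible in (3.3), and let functions act on $\ell^2(\{\pm1\}^S)$ by multiplication. Then $[\Gamma,\sigma_s]=2(\Gamma\circ\Delta_s)\sigma_s$ and $[\Gamma,g]=2\Gamma g$. So $\Gamma/2$ is a probe, and $\mathrm{Adv}(g)\ge\|\Gamma\|$.

Conversely, take a probe $H$. Let $E_\omega$ be the projections belonging to the configurations, and $E_\pm$ the spectral projections of $g$. Then

$$\|[H,g]\|=2\max\{\|E_+HE_-\|,\|E_-HE_+\|\}.$$

Since $H^*$ is also a probe, it suffices to bound the first term. Let $\chi$ and $\psi$ be unit vectors in the ranges of $E_+$ and $E_-$, with phases chosen so that $\langle\chi,H\psi\rangle\ge0$. Write $\chi=\sum a_\omega e_\omega$ and $\psi=\sum b_{\omega'}e_{\omega'}$. Here the coefficients are non-negative, and each $e_\omega$ is zero or a unit vector in the range of $E_\omega$. For $g(\omega)=1$ and $g(\omega')=-1$, put

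$$M_{\omega\omega'}=2\,\mathrm{Re}\,\langle e_\omega,He_{\omega'}\rangle .$$

The matrix $M\circ\Delta_s$ is the entrywise real part of a compression of $H-\sigma_sH\sigma_s$, so its norm is at most $1$. The symmetric matrix $\Gamma$ with off-diagonal blocks $M$ and $M^{\mathsf T}$ is therefore feasible, and

$$2\langle\chi,H\psi\rangle=a^{\mathsf T}Mb\le\|\Gamma\|\le\mathrm{ADV}^\pm(g).$$

Next, fix a decision tree for $g$ and a feasible $\Gamma$. Write $\Gamma=\sum_t\Gamma^{(t)}$, where $\Gamma^{(t)}$ keeps the pairs that the tree first separates at its $t$-th query. This matrix is block diagonal over the nodes at that level, and each block is a principal submatrix of some $\Gamma\circ\Delta_s$. Hence $\|\Gamma^{(t)}\|\le1$, and $\|\Gamma\|$ is at most the depth of the tree.

Finally, suppose that $\mathrm{ADV}^\pm(g)=k$. Changing the sign of an optimal $\Gamma$ if necessary, we find a unit vector $z$ with $\langle z,\Gamma z\rangle=k$. Use the tree that reads all spins in a fixed order ending with $s$. Each of the $k$ terms $\langle z,\Gamma^{(t)}z\rangle$ must equal $1$, so $\Gamma^{(k)}z=z$. But $\Gamma^{(k)}$ only connects a configuration $\omega$ with the configuration $\omega^s$ obtained by flipping $s$, and only if $g(\omega^s)\ne g(\omega)$. Thus $z_\omega\neq0$ implies both $z_{\omega^s}\ne0$ and $g(\omega^s)=-g(\omega)$. Since $s$ was arbitrary, $z$ vanishes nowhere and every spin flip changes $g$. So $g$ is a parity, up to sign. ∎
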